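\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}}

\begin{document}
\title{\bf The best constant and non-existence of extremal functions for the critical Bliss--Moser inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the critical Bliss--Moser functional
\[
I(u)=\int_0^1e^{\beta(s)u^2(s)}\,ds,\qquad
\beta(s)=\frac{\log\frac es+\log\log\frac es}{s},
\]
on $E=\{u\in H^1(0,1):u(0)=0,\ \int_0^1|u'|^2ds=1\}$. We prove that
\[
I(u)\le 1+e^2-\tfrac1{70}\|u\|_\infty^2,\qquad u\in E.
\]
Hence the best constant is $1+e^2$ and there is no extremal function. This solves an open problem of Guo, Luo and Ruf. Their attainability threshold $c_0$ for the perturbed weights $\beta+c$ is shown to satisfy $1/600<c_0<1$. We also determine the concentration level and obtain a threshold in $W^{1,N}(0,1)$ for every real $N>1$. For $N$ close to $1$ this threshold is negative, so that the unperturbed problem then has an extremal function.
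\end{abstract}

\section{Introduction}

For a bounded domain $\Omega\subset\mathbb R^2$, the Trudinger--Moser inequality \cite{Trudinger,Moser} says that $\int_\Omega e^{4\pi u^2}dx$ is bounded on the unit ball of $H_0^1(\Omega)$. Although compactness fails at the exponent $4\pi$, the supremum exceeds the level of concentrating sequences and is attained; see Carleson--Chang \cite{CC}, Struwe \cite{Struwe} and Flucher \cite{Flucher}. Lower order perturbations may destroy the extremal functions \cite{Thizy}.

A one-dimensional inequality with a different loss of compactness was found by do \'O, Ruf and Ubilla \cite{DRU}. They proved that $I$ is bounded on $E$, and that the coefficient of $\log\log\frac es$ cannot be increased. The inequality is related to a limiting case of the Bliss inequalities \cite{Bliss}, and it was extended to $W^{1,N}(0,1)$, $N\ge2$, in \cite{GLR1}. Compactness is lost along normalized concentrating sequences (NCS), that is, sequences in $E$ which tend weakly, and so uniformly, to zero. Recently Guo, Luo and Ruf \cite{GLR2} studied
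\[
I^c(u)=\int_0^1e^{(\beta(s)+c)u^2(s)}\,ds,\qquad c\in\mathbb R,
\]
and obtained the following result.

\begin{proposition}[{\cite[Theorems 1.3 and 1.4]{GLR2}}]\label{known}
For every $c$, the supremum of $\limsup_jI^c(u_j)$ over all NCS equals $1+e^2$. There is $c_0\in\mathbb R$ such that $\sup_EI^c$ is attained if and only if $c\ge c_0$.
\end{proposition}

Their argument gives $c_0\le4\log(2(1+e^2))\approx11.3$, but not the sign of $c_0$. Whether the original functional $I=I^0$ has an extremal function is posed in \cite{GLR2} as an open problem. Our main result solves it.

\begin{theorem}\label{main}
If $u\in H^1(0,1)$, $u(0)=0$ and $\int_0^1|u'|^2ds\le1$, then
\begin{equation}\label{sharp}
I(u)\le1+e^2-\frac1{70}\|u\|_\infty^2 .
\end{equation}
Consequently $\sup_EI=1+e^2$, and the supremum is not attained.
\end{theorem}

The proof occupies Sections 2 and 3, with two auxiliary estimates postponed to the Appendix. In Section 4 we locate the threshold.

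\begin{theorem}\label{czero}
We have $\frac1{600}<c_0<1$.
\end{theorem}

In Section 5 we take a real number $N>1$ and consider
\[
I_N^c(u)=\int_0^1\exp\Big(\Big(\log\frac es+\log\log\frac es\Big)\frac{|u|^N}{s^{N-1}}+c|u|^N\Big)ds
\]
on $E_N=\{u\in W^{1,N}(0,1):u(0)=0,\ \int_0^1|u'|^Nds=1\}$. Put
\[
H_{N-1}=\int_0^1\frac{1-x^{N-1}}{1-x}\,dx,\qquad
A_N=\frac{e^{1+H_{N-1}}}{N-1},\qquad L_N=1+A_N.
\]

\begin{theorem}\label{allN}
Let $N>1$. For every $c$, $M(c):=\sup_{E_N}I_N^c$ is finite, and the concentration level of $I_N^c$ is $L_N$. There is $c_0(N)\in\mathbb R$ such that $M(c)$ is attained if and only if $c\ge c_0(N)$, and $M(c)=L_N$ if and only if $c\le c_0(N)$. If $N$ is sufficiently close to $1$, then $c_0(N)<0$.
\end{theorem}

\begin{remark}
For $N=2$, Theorem \ref{allN} gives back Proposition \ref{known}. For integer $N$, the number $A_N/e$ appears in \cite[Proposition 2.1]{GLR1} as the limit of rescaled Bliss constants. We do not determine the exact value of $c_0$, nor the sign of $c_0(N)$ for $N>2$.
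\end{remark}

The bound $I(u)<1+e^2$ is proved in \cite{GLR2} for functions of sufficiently small amplitude. Removing this restriction is a quantitative matter, as the change of sign of $c_0(N)$ indicates. As in \cite{DRU,GLR1,GLR2}, we split the interval at a point where $u$ is closest to a broken line, and as in the Appendix of \cite{GLR2} we complete a square in logarithmic variables. The new point is that the weight is not frozen at the splitting point. On each side we use instead an explicit supersolution of a transport equation, in the manner of the classical verification method of the calculus of variations. This reduces \eqref{sharp} to an inequality in two real parameters, which convexity reduces to a short table. All decimal constants below come from explicit elementary functions and can be checked with a pocket calculator.

\section{Comparison estimates in logarithmic variables}

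Let $u\not\equiv0$ be as in Theorem \ref{main}. Replacing $u$ by the primitive of the decreasing rearrangement of $|u'|$ preserves the energy and does not decrease $|u|$. We may therefore assume that $u$ is concave and nondecreasing. For $t\ge1$ set
\[
s=e^{1-t},\qquad q=\frac{u(s)^2}{s},\qquad z=1-q,\qquad \theta=\frac{su'(s)}{u(s)}.
\]
Then $q,\theta\in[0,1]$, $q(t)\to0$ as $t\to\infty$, $dq/dt=(1-2\theta)q$, and $\int_1^\infty q\theta^2dt\le1$. Moreover
\begin{equation}\label{J}
J:=I(u)-1=\int_1^\infty F\,dt,\qquad F(t,q)=t^qX-s,\qquad X(t,q)=e^{1-tz}.
\end{equation}
In functions of two variables $(t,q)$, we always understand $s=e^{1-t}$ and $z=1-q$.

Let $T\ge1$ be a maximum point of $t\mapsto tX(t,q(t))$. Write $s_T,q_T,z_T$ for the values at $T$, and put
\[
d=Tz_T,\qquad \omega=e^{d-1},\qquad \lambda_0=T/\omega .
\]
Thus $tX\le\lambda_0$ for all $t$, and $tz\ge d$ for $t\ge T$. Since $\int_T^\infty q(1-2\theta)dt=-q_T$,
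\begin{equation}\label{energy}
\cE_-+\cE_+\le z_T,\qquad
\cE_-:=\int_1^Tq\theta^2dt,\quad \cE_+:=\int_T^\infty q(1-\theta)^2dt .
\end{equation}

For $0\le w\le\lambda$ define
\[
n_\lambda(w)=\big(\sqrt\lambda-\sqrt{\lambda-w}\big)^2=\frac{w^2}{\lambda(1+\sqrt{1-w/\lambda})^2}.
\]
This is increasing in $w$, and $\lambda n_\lambda(w)$ is nonincreasing in $\lambda$. Since $w+n_\lambda=2\sqrt{\lambda n_\lambda}$, completing the square gives
\begin{equation}\label{square}
2yw\le4\lambda y^2+n_\lambda(w)(1-2y),\qquad y\in\mathbb R .
\end{equation}
The series $n_1(x)=x^2/4+\cdots$ has nonnegative coefficients, and
\[
\int_0^1\frac{n_1(x)}x\,dx=\kappa:=3-4\log2=0.22741\ldots,\qquad
\int_0^1\frac{n_1(x)}{x^2}\,dx=2\log2-1 .
\]
Let $G_T(z)=\max_{0<t\le T}te^{1-tz}$. It equals $Te^{1-Tz}$ for $z\le1/T$ and $1/z$ for $z\ge1/T$. The integral $\int_z^\infty n_{G_T(z)}(G_T(w))\,dw$ depends only on $x=Tz$; we call it $\nu(x)$. For $x\ge1$ we have $\nu(x)=2\log2-1$. For $x\le1$ and $\rho=e^{x-1}$, termwise integration gives
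\begin{equation}\label{nu}
\nu(x)=\frac1\rho\int_\rho^1\frac{n_1(y)}y\,dy+\int_0^\rho\frac{n_1(y)}{y^2}\,dy
\le\frac\kappa\rho+\frac\rho8+0.034\rho^2 .
\end{equation}

We call $W(t,q)$ \emph{admissible} if it is continuous, $C^1$ in $q$, piecewise $C^1$ in $t$, and
\[
W(1,q)\ge0,\qquad W_t+qW_q\ge F\qquad(t\ge1,\ 0\le q\le1).
\]

\begin{lemma}\label{compare}
{\rm(i)} Let $W$ be admissible and let $G:[0,1]\to[0,\lambda]$ be piecewise continuous. If $W_q(t,q(t))\le G(z(t))$ for $t\le T$, then
\[
\int_1^TF\,dt\le W(T,q_T)+4\lambda\cE_-+\int_{z_T}^1n_\lambda(G(z))\,dz .
\]
{\rm(ii)} If $\lambda\ge\lambda_0$, then
\[
\int_T^\infty F\,dt\le\frac1\omega-s_T+4\lambda\cE_++\int_{z_T}^1n_\lambda(\min\{\lambda,1/z\})\,dz .
\]
\end{lemma}

\begin{proof}
Along $q(t)$, \eqref{square} gives
\[
F\le\frac{dW}{dt}+2\theta qG\le\frac{dW}{dt}+4\lambda q\theta^2+n_\lambda(G)\frac{dq}{dt}.
\]
Integration proves (i). For (ii) take $W=X-s\ge0$. Since $t^q\le z+tq$, we have $-W_t+qW_q\ge F$. Also $W_q=tX\le\min\{\lambda,1/z\}$ along $q(t)$. Now argue in the same way with $y=1-\theta$, for which $dq/dt=-(1-2y)q$.
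\end{proof}

We shall use two admissible functions. Put
\[
\phi(t)=s(0.8t^2-1.48t-0.32),\qquad V=\phi'+\phi=s(1.6t-1.48).
\]
The function $\phi$ is negative on $[1,2]$. It increases up to $t_1=3.4268\ldots$, where it equals $\phi_0=0.35351\ldots$, and then decreases. Let
\[
\bar\phi(t)=\phi(\min\{t,t_1\})_+,\qquad
v(q)=\min\Big\{\phi_0,\Big(\frac{0.51}q-0.6\Big)_+\Big\},\qquad D_0(q)=\int_0^qv .
\]
Then $D_1:=D_0(1)=0.51\log(1+\phi_0/0.6)=0.23624\ldots$. Define
\[
D(t,q)=\begin{cases}
D_0(q)-(\phi_0-\phi(t))q,&1\le t\le t_1,\\
D_0(q),&t_1\le t\le4.25,\\
\mu(t)D_0(q),&t\ge4.25,
\end{cases}
\qquad \mu(t)=1-\frac{2(e^{-3.25}-s)}{D_1}.
\]
Finally, write $\tilde z=z-\frac16(z-0.15)_+$.

\begin{lemma}\label{left}
The functions $W^1=X-s+\phi(t)q$ and $W^2=X-s+D$ are admissible. Moreover,
\[
W^1_q\le\frac{1.12}z,\qquad
W^2_q\le tX+\frac{\bar\phi(t)v(q)}{\phi_0}\le G_t(\tilde z).
\]
\end{lemma}

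To the right of $T$ we need a better function than $X-s$. For $\delta>0$ put $p=t+\delta$ and $a(t)=t/p+\delta/p^3$.

\begin{lemma}\label{rightaux}
Let $(\delta,T_*,K)$ be one of
\[
(0.5,\,2,\,1.44),\qquad(0.7,\,3.5,\,3.07),\qquad(1,\,7,\,16.5).
\]
Then $W^+=a(t)e^{1-pz}+(K-1)s$ satisfies $-W^+_t+qW^+_q\ge F$ for $t\ge T_*$.
\end{lemma}

Lemmas \ref{left} and \ref{rightaux} are proved in the Appendix. For $d\le1$ and $t\ge2$ set
\[
\varepsilon(t)=\frac{1-d}{(t-d)p},\qquad
\Lambda_+(t,d)=\frac1{1-\varepsilon(t)}\exp\Big(\frac\delta{tp^2}-\frac{\delta d}t\Big).
\]
In the variable $\xi=1/t$ we have
\[
\varepsilon=\frac{1-d}{d+\delta}\Big(\frac\xi{1-d\xi}-\frac\xi{1+\delta\xi}\Big),\qquad
\frac1{tp^2}=\frac{\xi^3}{(1+\delta\xi)^2}.
\]
Both are convex. Hence $\Lambda_+$ is a convex function of $\xi$, equal to $1$ at $\xi=0$.

\begin{lemma}\label{right}
Let $(\delta,T_*,K)$ be as above, $T\ge T_*$ and $d\le1$. Suppose that $\lambda\ge\lambda_0\max\{1,\Lambda_+(T,d)\}$. Then
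\[
\int_T^\infty F\,dt\le\frac{1+\kappa}\omega\,a(T)e^{-\delta d/T}+(K-1)s_T+4\lambda\cE_+ .
\]
\end{lemma}

\begin{proof}
Let $y=1-\theta$ and $g(t)=W^+_q(t,q(t))=(t+\delta/p^2)e^{1-pz}$. By Lemma \ref{rightaux},
\begin{equation}\label{r1}
\int_T^\infty F\,dt\le W^+(T,q_T)+\int_T^\infty2qyg\,dt .
\end{equation}
For $t\ge T$ we have $tX\le\lambda_0$ and $z\ge d/t$. By the convexity of $\Lambda_+$,
\[
g\le\lambda_0\Lambda_+(t,d)(1-\varepsilon)\le\lambda(1-\varepsilon)=:\lambda^*(t).
\]
The inequality $z\ge d/t$ also gives $1/t-z\le\varepsilon pq$, so that
\[
g'/g\le1/t-z-pq(1-2y)\le-pq(1-\varepsilon-2y).
\]
Apply \eqref{square} with $\lambda^*$ and $y/(1-\varepsilon)$ in place of $\lambda$ and $y$. We obtain
\[
2qyg\le4\lambda qy^2+qn_{\lambda^*}(g)(1-\varepsilon-2y)
\le4\lambda qy^2-\frac{n_{\lambda^*}(g)}{pg}\,g'.
\]
The function $P(t,g)=p^{-1}\int_0^gn_{\lambda^*(t)}(w)\,dw/w$ is nonnegative and nonincreasing in $t$, because $p$ and $\lambda^*$ are nondecreasing. Hence the last term is at most $-\frac d{dt}P(t,g(t))$. Its integral is at most $P(T,g(T))\le\kappa g(T)/(T+\delta)$. Since $g(T)/(T+\delta)=a(T)e^{-\delta d/T}/\omega$, the lemma follows from \eqref{r1}.
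\end{proof}

\section{The proof of Theorem \ref{main}}

We show that
\begin{equation}\label{goal}
J\le e^2-\frac1{5T}\quad\text{if $T\ge7$ and $d\le1$},\qquad J\le7.374\quad\text{otherwise}.
\end{equation}

\step{1} \textit{The case $T\le2$.}
Take $\lambda=G_T(z_T)\ge\lambda_0$. Since $\phi\le0$ on $[1,T]$, Lemma \ref{compare}(i) applies to $W^1$ with $G=\min\{\lambda,G_T\}$. As $\lambda z_T\le1$, the last integral in Lemma \ref{compare}(ii) is at most $2\log2-\lambda z_T$. By \eqref{energy},
\[
J\le\frac2\omega+3\lambda z_T+\nu(d)+2\log2-\frac2e .
\]
If $d\ge1$, this is less than $6.1$. If $d\le1$, we use $\lambda z_T=d/\omega$, \eqref{nu} and the elementary inequality
\begin{equation}\label{lin}
(\alpha+bd)e^{1-d}\le be^{\alpha/b}\qquad(b>0).
\end{equation}
They give $J\le3e^{(2+\kappa)/3}+0.159+2\log2-2/e<7.2$.

\step{2} \textit{An estimate on $[1,T]$ for $T\ge2$.}
Put $\lambda_-=G_T(\tilde z_T)$ and $D_T=D_1-2(e^{-3.25}-s_T)_+$. We claim that, for $\lambda\ge\lambda_-$,
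\begin{equation}\label{leftest}
\int_1^TF\,dt\le\frac1\omega-s_T+D_T+4\lambda\cE_-+\nu(T\tilde z_T)+\frac{0.19}{\lambda_-}.
\end{equation}
For $t\le T$, Lemma \ref{left} gives $W^2_q\le G_T(\tilde z)$, which is at most $\lambda_-$ when $z\ge z_T$. When $z(t)<z_T$, it gives
\[
W^2_q\le\lambda_0+\bar\phi(T)v(q_T)/\phi_0\le\lambda_- .
\]
So Lemma \ref{compare}(i) applies with $G=\min\{\lambda_-,G_T(\tilde z)\}$, and $D(T,q_T)\le D_T$.

Substitute $w=\tilde z$. With $w_0=\max\{0.15,\tilde z_T\}$ and $w_1=103/120$, the last integral in Lemma \ref{compare}(i) is at most
\[
\nu(T\tilde z_T)+\frac15\int_{w_0}^\infty n_{\lambda_-}(G_T)\,dw-\frac65\int_{w_1}^\infty n_{\lambda_-}(1/w)\,dw .
\]
By the monotonicity of $\lambda n_\lambda$, the first integral is at most $G_T(w_0)\nu(Tw_0)/\lambda_-$. By \eqref{nu},
\[
w_0G_T(w_0)\nu(Tw_0)\le\max_{0\le x\le1}\big(\kappa xe^{2-2x}+0.159x\big)<0.402 .
\]
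The second integral is at least $1/(4\lambda_-w_1)$. Since $0.402/0.75-0.3/w_1<0.19$, the claim follows.

\step{3} \textit{The case $T\ge2$, $d\ge1$.}
Take $\lambda=\lambda_-$, so that $1/z_T\le\lambda\le1/\tilde z_T$. The last integral in Lemma \ref{compare}(ii) is then at most $2\log2-1<0.387$. Since $T\tilde z_T\ge w_1$, \eqref{nu} gives $\nu(T\tilde z_T)\le0.397$. Also $4z/\tilde z\le4+1.25z$. Thus \eqref{leftest} and \eqref{energy} yield
\[
J\le5.021+1.44z_T+2e^{1-Tz_T}-2s_T .
\]
The right-hand side is convex in $z_T\in[1/T,1]$. At $z_T=1$ it equals $6.461$. At $z_T=1/T$ it is less than $7.3$, because $1.44/T-2e^{1-T}<0.27$ for $T\ge2$.

\step{4} \textit{The case $2\le T\le7$, $d\le1$.}
Since $T\ge6-9/T$, we have $\lambda_-\le\lambda_0\Lambda_-$, where
\[
\Lambda_-=\exp\Big(\frac16\Big(d-0.9+\frac{1.35}T\Big)_+\Big).
\]
Take $\lambda=\lambda_0\Lambda$ with $\Lambda=\max\{\Lambda_-,\Lambda_+(T,d)\}$. By \eqref{leftest}, \eqref{nu}, \eqref{energy} and Lemma \ref{right},
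\begin{equation}\label{AC}
J\le e^{1-d}\cA(T,d)+C(T),
\end{equation}
where
\begin{equation}\label{A1}
\cA=1+4d\Lambda+\kappa\Lambda_-+(1+\kappa)a(T)e^{-\delta d/T}
+\Big(\frac18+\frac{0.19}T\Big)\omega^2+0.034\,\omega^3
\end{equation}
and $C(T)$ is any upper bound for $D_T+(K-2)s_T$. We choose
\[
\begin{array}{lll}
2\le T\le3.5:&\delta=0.5,&C=0.424-0.78/T,\\
3.5\le T\le4.25:&\delta=0.7,&C=D_1+1.07s_T,\\
4.25\le T\le7:&\delta=0.7,&C=D_1-2e^{-3.25}+3.07s_T .
\end{array}
\]
In the first line we used the tangent line bound $s_T\ge e^{-1.5}(6.25/T-1.5)$. It is valid because $s_T$ is convex in $1/T$ for $T\ge2$.

\step{5} \textit{The case $T\ge7$, $d\le1$.}
For $t\le T$ and $x=s_T/s$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{env}
\sqrt{q(t)}\le\sqrt{q_Tx}+\sqrt{z_T(1-x)} .
\end{equation}
Here $z_T\le1/7$. If $t\le T-1$, the right-hand side is at most
\[
\sqrt{6/(7e)}+\sqrt{(1-1/e)/7}<\sqrt{3/4}.
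\]
So $z(t)\le1/4$ forces $t\ge T-1$. For $t\in[T-1,T]$ we have $te^{1-tz_T}\le\lambda_0$ and $\phi(t)\le\phi_1:=\phi(T-1)$. Therefore Lemma \ref{compare}(i) applies to $W^1$ with
\[
G(z)=\begin{cases}\phi_1+\lambda_0e^{-(T-1)(z-z_T)_+},&z\le1/4,\\
1.12/z,&z>1/4,\end{cases}
\qquad \lambda=\lambda_0\Lambda+\phi_1 .
\]
Here $\Lambda=\max\{1,\Lambda_+(T,d)\}$ and $\delta=1$. Note that $n_{\lambda_0+\phi_1}(w+\phi_1)\le n_{\lambda_0}(w)+\phi_1$. For $z>1/4$ we have $G\le0.64\lambda_0$, and hence $n_\lambda(G)\le G^2/(2.56\lambda_0)$. Thus
\[
\int_{z_T}^1n_\lambda(G)\,dz\le\frac{\kappa\lambda_0}{T-1}+\phi_1\Big(\frac14-z_T\Big)+\frac{1.47}{\lambda_0}.
\]
We have $3\phi_1\le3\phi(6)<0.4$. Also $T(\phi(T)+\phi_1/4+14.5s_T)$ decreases for $T\ge7$ and is less than $0.98$ at $T=7$. With Lemma \ref{right} we obtain \eqref{AC}, now with $C=0.98/T$ and
\begin{equation}\label{A2}
\cA=1+4d\Lambda+\frac{\kappa T}{T-1}+(1+\kappa)a(T)e^{-d/T}+\frac{1.47\omega^2+0.4d\omega}T .
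\end{equation}
In this range we set $\Lambda_-=1$.

\step{6} \textit{Evaluation of \eqref{AC}.}
For fixed $d$, the right-hand side of \eqref{AC} is convex in $\xi=1/T$ on each of the four ranges. Only the term
\[
a(T)e^{-\delta d/T}=\frac{e^{-\delta d\xi}}{1+\delta\xi}+\delta\xi^3h(\xi),\qquad
h=\frac{e^{-\delta d\xi}}{(1+\delta\xi)^3},
\]
still needs a comment. Its first summand and $h$ are log-convex, and $|h'|\le4\delta h$. Hence $(\xi^3h)''\ge6\xi h(1-4\delta\xi)\ge0$. It therefore suffices to consider the endpoints of the ranges.

Fix a finite endpoint $T$. The function $d\Lambda_+$ is concave in $d\in[0,1]$. Indeed, it is the product of a nonnegative increasing concave function, a multiple of $de^{-\delta d/T}$, and the positive decreasing concave function $1/(1-\varepsilon)$. So it lies below its tangent at $d=0.3$, which is
\begin{gather*}
\tau(d)=\Lambda_+(T,0.3)\big[d-0.3k(d-0.3)\big],\\
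k=\frac\delta T+\frac{T-1}{(T-0.3)\big((T-0.3)(T+\delta)-0.7\big)} .
\end{gather*}
Let $\hat\cA(d)\ge\cA(T,d)$ be obtained from \eqref{A1} or \eqref{A2} by replacing $d\Lambda$ with $\max\{d\Lambda_-,\tau(d)\}$. Then $\hat\cA$ is convex in $d$. It lies below the polygon through the following values, all rounded upwards.
\[
\begin{array}{cc|cccc|ccc}
T&\delta&\hat\cA(0)&\hat\cA(0.3)&\hat\cA(0.5)&\hat\cA(1)&\mathcal M&C&\mathcal M+C\\\hline
2&0.5&2.454&3.624&4.425&6.860&7.334&0.034&7.368\\
3.5&0.5&2.414&3.541&4.310&6.737&7.155&0.202&7.357\\
3.5&0.7&2.383&3.456&4.237&6.645&7.041&0.325&7.366\\
4.25&0.7&2.388&3.484&4.275&6.636&7.083&0.278&7.361\\
7&0.7&2.410&3.554&4.355&6.637&7.207&0.167&7.374\\
7&1&2.427&3.557&4.363&6.466&7.217&0.140&7.357
\end{array}
\]
The last row refers to \eqref{A2}. The column $\mathcal M$ gives the largest value of $be^{\alpha/b}$ over the three sides $\alpha+bd$ of the polygon. By \eqref{lin}, $e^{1-d}\cA\le\mathcal M$. This proves $J\le7.374$ for $2\le T\le7$ and $d\le1$.

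At the endpoint $\xi=0$ we have $C=0$ and $\cA=2+2\kappa+4d$. Here \eqref{lin} gives exactly $4e^{(1+\kappa)/2}=e^2$. By convexity, for $T\ge7$ and $d\le1$,
\[
J\le\Big(1-\frac7T\Big)e^2+\frac7T\cdot7.357\le e^2-\frac1{5T}.
\]
Thus \eqref{goal} holds.

\step{7} \textit{Conclusion.}
We have $\|u\|_\infty\le1$ and $e^2-7.374>1/70$. If $T\ge7$ and $d\le1$, then \eqref{env} at $t=1$ gives $\|u\|_\infty^2\le2(s_T+z_T)\le3/T$. In both cases \eqref{goal} implies \eqref{sharp}. The constant $1+e^2$ is approached along an NCS, by Proposition \ref{known} or Lemma \ref{bubble} below. The proof is complete. \qed

\section{Bounds for the critical perturbation threshold}

\begin{proof}[Proof of Theorem \ref{czero}]
Let $L=1+e^2$, $u\in E$ and $m=\|u\|_\infty>0$. For $c=1/600<1/(70L)$, Theorem \ref{main} gives
\[
I^c(u)\le e^{cm^2}\Big(L-\frac{m^2}{70}\Big)<L .
\]
Since $\sup_EI^c\ge L$, the supremum is not attained. Hence $c_0>1/600$.

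For the upper bound take the Bliss function
\[
u(s)=\sqrt{\frac{16\sigma}{3\pi}}\,\frac s{\sqrt{\sigma^2+s^2}},\qquad\sigma=e^{-2}.
\]
Its energy on $(0,\infty)$ equals $1$, and $q(t)=\frac8{3\pi\cosh(t-3)}$. We have
\[
I^1(u)=\int_1^\infty e^{\psi}dt,\qquad\psi=1-t+Qq,\qquad Q=t+\log t+e^{1-t}.
\]
On $[1,5]$ we have $Q''\ge-0.1$ and $0<Q'<1.25$. Also $|q'|\le\frac4{3\pi}$ and $q''\ge-\frac8{3\pi}$. Finally $q''>0$ for $t\ge3.9$, while $Q<5.4$ for $t\le3.9$. Hence $\psi''\ge-6$ on $[1,5]$. Jensen's inequality on sixteen intervals of length $1/4$ gives
\[
I^1(u)\ge e^{-4}+\frac{e^{-1/64}}4\sum_{j=0}^{15}e^{\psi(9/8+j/4)} .
\]
Truncated to three decimals, the terms of the sum are
\begin{gather*}
1.515,\ 1.478,\ 1.556,\ 1.788,\ 2.239,\ 2.980,\ 3.959,\ 4.782,\\
4.793,\ 3.808,\ 2.450,\ 1.366,\ 0.711,\ 0.367,\ 0.194,\ 0.107 .
\end{gather*}
Their sum exceeds $34.09$, so $I^1(u)>8.40>L$. Normalizing $u$ only increases $I^1$. By Theorem \ref{allN} with $N=2$, it follows that $c_0<1$.
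\end{proof}

\section{The concentration level and the threshold in $W^{1,N}$}

In this section $N'=N/(N-1)$, and constants may depend on $N$. For $u\in E_N$ put $q=|u(s)|^N/s^{N-1}\in[0,1]$ and $z=1-q$, where $s=e^{1-t}$. Then $I_N^0(u)-1=\int_1^\infty F\,dt$, with $F$ as in \eqref{J}.

\begin{lemma}\label{model}
For $u\in E_N$ and $p>0$ we have $\int_1^\infty pqe^{1-pz}dt\le A_N$.
\end{lemma}

\begin{proof}
We may assume $u\ge0$. The integral, call it $S$, is finite by Hardy's inequality. Set
\[
\Phi(t)=\frac1S\int_1^tpqe^{1-pz}dt,\qquad g(x)=(N-1)(x-x^{N'}).
\]
By Young's inequality,
\[
-\Phi\frac{dq}{dt}=N\Phi q^{1/N'}s^{1/N}u'(s)-(N-1)\Phi q\le s|u'(s)|^N-qg(\Phi).
\]
Integrating by parts, we get $\int qg(\Phi)\,dt\le\int z\,d\Phi$. Since $pq\,dt=Se^{pz-1}d\Phi$ and $e^{x-1}\ge x$,
\[
0\ge\int\big(Sg(\Phi)e^{pz-1}-pz\big)d\Phi\ge\int_0^1\log(Sg(x))\,dx=\log\frac S{A_N}.\qedhere
\]
\end{proof}

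\begin{lemma}\label{small}
For every $R>0$ there is $m_R>0$ such that $I_N^c(u)<L_N$ whenever $u\in E_N$, $c\le R$ and $\|u\|_\infty\le m_R$.
\end{lemma}

\begin{proof}
Write $m=\|u\|_\infty$. Since $I_N^c\le e^{Rm^N}I_N^0$, it suffices to show that $(L_N-I_N^0(u))/m^N\to\infty$ along any sequence with $m\to0$. Let $\max q=q(T)=1-\Delta$. If $\Delta$ stays away from zero, then $I_N^0(u)\to1$ by dominated convergence. So assume that $\Delta\to0$. Then $T\to\infty$.

For $t<t'$, H\"older's inequality gives $q(t)^{1/N}\le e^{(t-t')/N'}+z(t')^{1/N}$. Take $t'=T$, or take $t=T$ and use $z^{1/N}\le1-q/N$. We obtain
\[
q(t)\le C\big(e^{-|t-T|/N'}+\Delta\big),\qquad m^N\le C\big(e^{-T/N'}+\Delta\big).
\]
Where $q<1/2$, convexity gives $F\le2qF(t,1/2)\le Cq\sqrt t\,e^{-t/2}$. Where $q\ge1/2$, we have $|t-T|\le C$ and $1/q\le e^{2z}$. There $F\le e^{C/T}Tqe^{1-pz}$, with $p=T+\log T-C\ge T$. Hence, for some $\eta>0$,
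\[
I_N^0(u)-1\le e^{C/T}\frac Tp\int_1^\infty pqe^{1-pz}dt+C(\Delta+e^{-\eta T}).
\]
If $T\Delta\le4$, Lemma \ref{model} gives $L_N-I_N^0(u)\ge(A_N\log T)/(2T)$ for large $T$, while $m^N\le C/T$. If $T\Delta>4$, then $e^{-pz}\le e^{-2}e^{-pz/2}$. Lemma \ref{model} with $p/2$ now gives $I_N^0(u)-1\le2e^{-2}A_N+o(1)$. Both cases yield the claim.
\end{proof}

\begin{lemma}\label{bubble}
There are $u_r\in E_N$ with $\|u_r\|_\infty\to0$ and $I_N^c(u_r)\to L_N$ as $r\to\infty$, for every $c$.
\end{lemma}

\begin{proof}
The Bliss function $U(x)=x(1+x^r)^{-1/r}$ satisfies
\[
\int_0^\infty|U'|^Ndx=\frac{\Gamma(1+\frac1r)\Gamma(N+\frac{N-1}r)}{\Gamma(N+\frac Nr)}=1-\frac{H_{N-1}}r+O(r^{-2}).
\]
Let $u_r\in E_N$ be the positive multiple of $U(e^{r-1}s)$. Then $\|u_r\|_\infty\to0$. At $t=r+y/r$ we have $rz\to y+N\log(1+e^{-y})-H_{N-1}$. Therefore
\[
F/r\to e^{1+H_{N-1}}e^{-y}(1+e^{-y})^{-N}.
\]
The integral of this limit over $\mathbb R$ is $A_N$. Fatou's lemma and Lemma \ref{small} complete the proof.
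\end{proof}

\begin{proof}[Proof of Theorem \ref{allN}]
By Lemmas \ref{small} and \ref{bubble}, the concentration level is $L_N$. Steps 1 and 2 follow the scheme of \cite[Section 6]{GLR2}.

\step{1}
Suppose $u_j\in E_N$ and $u_j\rightharpoonup u\not\equiv0$. There are $\rho,\eta>0$ with $\int_\rho^1|u_j'|^Nds\ge\eta$ for large $j$. So $|u_j|^N/s^{N-1}\le1-\eta$ on $(0,\rho)$, and dominated convergence gives $I_N^c(u_j)\to I_N^c(u)<\infty$. Hence $L_N\le M(c)<\infty$.

If such a sequence is maximizing, then $u\in E_N$. Indeed, for $r=\int_0^1|u'|^Nds<1$ convexity would give $I_N^c(u)\le1-r+rM(c)<M(c)$. In particular, $M(c)$ is attained whenever $M(c)>L_N$.

\step{2}
Since $|u|\le1$ on $E_N$, the function $M$ is continuous. It is nondecreasing, and $M(c)\to\infty$ as $c\to\infty$. Suppose that $I_N^{c_j}(u_j)>L_N$ with $c_j\to-\infty$. By Lemma \ref{small}, a subsequence has a weak limit $u\not\equiv0$. Then $I_N^c(u)\ge L_N$ for all $c$, which fails as $c\to-\infty$. So
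\[
c_0(N):=\max\{c:M(c)=L_N\}
\]
exists.

For $c>c_0(N)$ the supremum is attained, by Step 1. As $c\downarrow c_0(N)$, the maximizers form a maximizing sequence for $M(c_0(N))$. By Lemma \ref{small} its weak limit points are nonzero, so $M(c_0(N))$ is attained. A maximizer for some $c<c_0(N)$ would give $M(c_0(N))>L_N$, which is impossible.

\step{3}
Let $\epsilon=N-1$, $T=3/\sqrt\epsilon$ and $u(s)=s_T^{-1/N}\min\{s,s_T\}$. Then $q=e^{-\epsilon(T-t)}$ for $t\le T$. At $t=x/\sqrt\epsilon$, $0<x<3$, we have $\sqrt\epsilon\,F\to xe^{1-x(3-x)}$ as $\epsilon\to0$. By Fatou's lemma and symmetry about $x=3/2$,
\[
\liminf_{\epsilon\to0}\epsilon\,(I_N^0(u)-1)\ge3e\int_0^{3/2}e^{-3x+x^2}dx
\ge3e\int_0^{3/2}e^{-3x}(1+x^2)\,dx>1.17e .
\]
On the other hand, $\epsilon A_N\to e$. Hence $M(0)>L_N$, that is $c_0(N)<0$, for $N$ close to $1$.
\end{proof}

\section{Appendix. Proof of the auxiliary estimates}

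\begin{proof}[Proof of Lemma \ref{left}]
A function $X-s+R(t,q)$ is admissible if $R(1,q)\ge1-e^q$ and
\[
R_t+qR_q\ge\Xi:=X(t^q-tq+z)-2s .
\]

\step{1} \textit{We have $\Xi\le qV$.}
Put $H=\Xi/(sq)$ and $\Psi=e^{tq}(t^q-tq)$. Then
\[
H_t=\Big(1+\frac1t\Big)\Psi,\qquad
H(1,q)=\frac{2(ze^q-1)}q\le-q-\frac{2q^2}3-\frac{q^3}4-\frac{q^4}{15}.
\]
We claim that
\begin{equation}\label{Psi}
\Psi\le\min\{1+q\log t,\ 1.214\}.
\end{equation}
Write $y=tq$ and $b=(\log t)/t\le1/e$, so that $\Psi=e^y(e^{by}-y)$. If $y\ge e$, then $b\le(\log y)/y$ and $\Psi\le0$. For $y\le e$, both $\Psi$ and $\Psi-by$ increase with $b$, so it suffices to treat $b=1/e$. In that case $e^{-y}\Psi'$ is convex in $y$, with zeros $y_0\in(0.91,0.92)$ and $e$. Thus
\[
\Psi\le\Psi(y_0)=e^{y_0}\frac{e-y_0}{e+1}<1.214 .
\]
Also $\Psi$ is concave on $[0,1]$, with tangent $1+y/e$ at $0$, and $1+y/e>1.214$ for $y\ge1$. This proves \eqref{Psi}.

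Set $h_1=t-1+\log t$ and $h_2=t\log t-t+\frac12\log^2t$. Integrating in $t$, we get
\begin{equation}\label{H}
H\le h_1+h_2q-\frac{2q^2}3-\frac{q^3}4-\frac{q^4}{15}.
\end{equation}
For $t\le2.3$ we have $h_2<0$, so $H\le h_1\le1.6t-1.48$. For $t\ge2.3$, \eqref{Psi} gives
\[
H\le1.214h_1(t)-0.214h_1(2.3)\le1.6t-1.48,
\]
since $1.214\log t-0.386t<0.18$. Hence $\Xi\le qV$. As $\phi(1)=-1$, the function $W^1$ is admissible.

\step{2} \textit{A second bound for $\Xi$.}
Since $0\le tzX\le1$,
\[
\Xi\le Y_+-2s,\qquad Y:=\frac{t^q-tq+z}{tz}=2-\int_1^t\frac{1+x^q}{x^2}\,dx .
\]
The function $Y$ is concave in $q$ and decreasing in both variables. Let $\ell(q)=0.51-0.6q$ and $q_1=0.51/(\phi_0+0.6)=0.5348\ldots$. Thus $v=\phi_0$ for $q\le q_1$, and $qv=\ell_+$ for $q\ge q_1$. We claim that, for $q\ge q_1$,
\begin{equation}\label{Y}
Y-2s\le\ell\quad(t\ge3.4),\qquad Y\le\ell\quad(t\ge4.25).
\end{equation}
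In the first case $(Y-2s)_t=2s-(1+t^q)/t^2<0$, so it suffices to take $t=3.4$. There the concave function $Y-2s+0.6q$ has the values $0.50841$, $0.50855$, $0.50840$ at $q=0.7$, $0.725$, $0.75$, so it stays below $0.509$. In the second case it suffices to take $t=4.25$. There $Y+0.6q$ equals $0.5054$ at $q=0.5$ and $0.5035$ at $q=0.53$, so it decreases for $q\ge0.53$.

\step{3} \textit{The function $W^2$ is admissible.}
Maximizing $(\phi_0+0.6-0.51/q)/q^2$ shows that $\phi_0-v\le0.494q^2$. Hence $D(1,q)\ge-q-q^2/2\ge1-e^q$. It remains to prove $D_t+qD_q\ge\Xi$. For $t\le t_1$ the left-hand side equals $qV-q(\phi_0-v)$.

Let $t\le2$. Then $h_2\le-0.373$. Using $1/q\ge2-q$ and $q^2\ge2q-1$ in \eqref{H}, we get $H\le V/s-1.345q^2$. This suffices, since $0.494e<1.345$.

Let $2\le t\le t_1$. For $q\le q_1$ use Step 1. Next observe that
\[
(Y-2s-qV)_t=2s-\frac{1+t^q}{t^2}+qs(1.6t-3.08)\ge0 .
\]
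Indeed, this expression is concave in $q$. At $q=0$ and $q=1$ the inequality says that $t^2s$ and $t^2s(1.6t-1.08)/(1+t)$ are at least $1$. Both functions are log-concave and exceed $1.03$ at $t=2$ and $t=3.43$. Moreover, $Y\ge Y(t_1,1)=1+1/t_1-\log t_1>0$ and $V(t_1)=\phi_0$. So \eqref{Y} at $t_1$ gives $\Xi-qV\le\ell-q\phi_0$ for $q\ge q_1$, as required.

Let $t_1\le t\le4.25$. Then $V\le\phi_0$, and $\Xi\le qv$ follows from Step 1 and \eqref{Y}.

Let $t\ge4.25$. For $q\le q_1$,
\[
D_t+qD_q=\big(1-2e^{-3.25}/D_1\big)\phi_0q>0.23q>qV .
\]
For $q\ge q_1$ we have $D_t+qD_q\ge\mu\ell_+-2s$ and $\mu>0$, so we need $Y\le\mu\ell_+$. If $\ell\le0$, this follows from \eqref{Y}. If $\ell>0$, it holds at $t=4.25$. It persists for larger $t$, because $\ell\le\phi_0q_1\le D_1$ gives $(\mu\ell-Y)_t\ge-2s+2/t^2>0$.

\step{4} \textit{The bounds for the derivatives.}
The functions $\phi/t$ and $\phi/t^2$ are log-concave where positive, with maxima $0.110\ldots$ and $0.038\ldots$. Hence $\bar\phi\le t/9$ and $\bar\phi\le t^2/25$. Put $\zeta=tz$. For $\zeta\le3$ we have $\zeta e^{1-\zeta}+\zeta/9<1.12$, and for $\zeta\ge3$ we have $\zeta e^{1-\zeta}+\phi_0<1$. Thus
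\begin{equation}\label{112}
z(tX+\bar\phi)\le1.12,
\end{equation}
which gives the bound for $W^1_q$.

Since $0\le v\le\phi_0$, we have $D_q\le\bar\phi v/\phi_0$. It remains to show that $tX+\bar\phi v/\phi_0\le G_t(\tilde z)$. This is clear for $z\le0.15$, where $v=0$. Let $z>0.15$. By the convexity of $v$ on $[q_1,0.85]$,
\[
\frac{\bar\phi v}{\phi_0}\le\frac{t^2}{25}\cdot\frac{z-0.15}{0.85-q_1}\le0.127t^2(z-0.15).
\]
If $t\tilde z\le1$, then $X\ge e^{1-z/\tilde z}>0.84$, and therefore
\[
G_t(\tilde z)-tX\ge t^2X(z-\tilde z)\ge0.14t^2(z-0.15).
\]
If $t\tilde z>1$, then $G_t(\tilde z)=1/\tilde z$. For $z\ge0.42$ we have $z/\tilde z\ge1.12$, and \eqref{112} applies. For $z\le0.42$ we have $3.6z\tilde z\le q$. Then $v\le0.6(z-0.15)/q\le1/\tilde z-1/z$, and $tX\le1/z$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rightaux}]
Put $p_*=T_*+\delta$ and $a_*=1-\delta/p_*-\delta/p_*^2$. Since $a'\le\delta/p^2$, we have $ap-a'\ge t$ and $a-a'\ge a_*$ for $t\ge T_*$. Hence
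\[
-W^+_t+qW^+_q\ge e^{1-pz}(tq+a_*z)+(K-1)s .
\]
With $x=te^{-\delta}$, it therefore suffices to prove, for $0<z\le1$, that
\[
R:=e^{tq}\big[t^q-e^{-\delta z}(tq+a_*z)\big]=e^{pq}\big[x^q-xq-e^{-\delta}a_*z\big]\le K .
\]
Set $w=1-2^{-z}$ and $B=2e^\delta-a_*$. The tangent of $x^q$ at $x=2$ gives $x^q-xq\le2z-w(2z+xq)$. Using $e^y(A-y)\le e^{A-1}$ with $y=tq$, we obtain
\[
R\le e^{-\delta z}w\,e^{tq}\Big(\frac{Bz}w-2e^\delta z-tq\Big)
\le w\exp\Big(\frac{Bz}w-(2e^\delta+\delta)z-1\Big).
\]
The functions $z/w$ and $\log(w/z)$ are convex on $[0,1]$. Their chords give
\[
\frac zw\le\frac1{\log2}+0.558z,\qquad w\le(\log2)\,ze^{-0.326z}.
\]
Since $ze^{-bz}\le1/(eb)$ for $b>0$, it follows that
\[
R\le\frac{\log2}b\exp\Big(\frac B{\log2}-2\Big),\qquad b=2e^\delta+\delta+0.326-0.558B .
\]
In the three cases of the lemma, the right-hand side equals $1.439\ldots$, $3.066\ldots$ and $16.44\ldots$, respectively.
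\end{proof}

\end{document}
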